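# Mesh criteria for piecewise linear mixed plate elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the quasi-uniform triangulations on which the lowest-order Herrmann–Miyoshi method converges. This mixed plate element uses continuous piecewise linear deflections and moments. With a free boundary it is the discrete Hessian energy of geometry processing.

The method converges for all loads if and only if the finite element Hessians of three Poisson approximations, those of the quadratic monomials, converge locally. From this criterion we derive an algebraic obstruction at each vertex. It shows that the method almost surely fails after an arbitrarily small random perturbation of any mesh sequence. On criss-cross meshes we identify the limit, which is a stiffer, anisotropic plate.

The Crouzeix–Raviart variant of the Hessian energy converges if and only if adjacent triangles asymptotically form parallelograms in the mean square.

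## 1 Introduction

One of the oldest ways to avoid $C^1$ elements for plates is to approximate both the deflection and the bending moments by continuous piecewise polynomials. It goes back to Herrmann [8] and Miyoshi [10]. For degrees at least two, convergence on general quasi-uniform meshes was established by Brezzi and Raviart [3], Falk and Osborn [6], and Babuška, Osborn and Pitkäranta [2]. For degree one, Miyoshi obtained convergence under a structural condition on the meshes. Further analyses of the method are given in [13, 14]. In contrast, the linear Ciarlet–Raviart method [4], which approximates only the Laplacian, needs no special mesh pattern; see Scholz [15].

The linear scheme has reappeared in geometry processing. Stein, Grinspun, Wardetzky and Jacobson [16] use it, with a free boundary, to discretize the energy $\int|D^2u|^2$. A second discretization, based on Crouzeix–Raviart vector fields, is proposed in [17]. In these papers convergence is examined numerically.

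There are reasons for doubt. Aguilera and Morin [1] computed that the underlying discrete Hessian is not exact for interpolants of quadratics on criss-cross and Union Jack meshes. Larsson and Larson [9] observed that a related plate triangle fails on unstructured meshes. However, inexactness for interpolants does not decide the question, because the discrete solution may differ from the interpolant by oscillations that repair the error. We give meshes on which this happens at every vertex. To our knowledge, it has been open on which meshes these two schemes converge.

In this paper we give necessary and sufficient conditions for both schemes. For the Herrmann–Miyoshi method we compare two kinds of test functions. Scalar multiples of the identity matrix see only the Laplacian, and they determine the repairing oscillation. General symmetric matrices then decide whether the repair succeeds. (The same embedding of scalars into tensors relates the traces of $\Delta$ and $\operatorname{div}\operatorname{div}$ in [7].) The main step is to show that a successful repair, viewed as a matrix field, is asymptotically divergence free. This turns a global condition into one that can be checked on a single vertex star. Our use of correctors follows homogenization theory [11], and the resulting criterion is a patch test in the spirit of Stummel [18].

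We consider flat polygons and quasi-uniform meshes, and we do not study convergence rates. The problem and the first scheme are fixed in §2, and §3 collects local estimates and a compactness argument. The criteria for the first scheme (Theorems 5 and 6) are stated in §4, and the one for the second scheme (Theorem 7) in §5. They are proved in §6. In §7 we apply them to several families of meshes, including random ones (Theorem 12). The limit on criss-cross meshes is computed in Appendix A.

We write $a\lesssim b$ if $a\le cb$ with $c$ independent of the mesh size, and $a\simeq b$ if the bound holds in both directions. Constants may depend on fixed smooth functions and compact sets, and all estimates are meant for sufficiently fine meshes.

## 2 Model problem

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon, with $L_2$ inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We denote by $\mathbb S$ the symmetric $2\times2$ matrices. For a Poisson ratio $\nu\in(-1,1)$ we set $\mathbb CA:=(1-\nu)A+\nu(\operatorname{tr}A)I$. We treat two boundary conditions:

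- *clamped:* $V:=H^2_0(\Omega)$ and $\alpha\ge0$;
- *free:* $V:=H^2(\Omega)$ and $\alpha>0$.

Given $f\in L_2(\Omega)$, the deflection $u\in V$ solves
$$
a(u,v):=(\mathbb CD^2u,D^2v)+\alpha(u,v)=(f,v)\qquad\forall v\in V. \tag{1}
$$
The free case with $\nu=0$ is smoothing of the data $f/\alpha$ by the Hessian energy.

Let $(\mathcal T_h)$, $h\to0$, be a sequence of conforming triangulations whose elements have diameter $\lesssim h$ and area $\gtrsim h^2$. The space of continuous piecewise linear functions is $S_h$, and $S_{h,0}:=S_h\cap H^1_0(\Omega)$. The hat function of a vertex $z$ is $\varphi_z$, its support is $\omega_z$, and $I_h$ is nodal interpolation.

On $S_h$ we use an inner product $(\cdot,\cdot)_h$ with norm $\|\cdot\|_h$. It is either the $L_2$ product or a lumped one,
$$
(v,w)_h=\sum_T|T|\sum_{z\in T}\theta_{T,z}\,v(z)w(z),\qquad \theta_{T,z}\gtrsim1,\quad \sum_{z\in T}\theta_{T,z}=1 .
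$$
The masses $m_z:=(1,\varphi_z)_h\simeq h^2$ are called *standard* for the $L_2$ product and for $\theta_{T,z}=1/3$. In these two cases $m_z=\int\varphi_z$.

In the clamped case let $V_h:=S_{h,0}$, and let $Z_h$ be the set of all vertices. In the free case let $V_h:=S_h$, and let $Z_h$ be the set of interior vertices. Put $\Sigma_h:=\operatorname{span}\{\varphi_z;\ z\in Z_h\}\otimes\mathbb S$. The discrete Hessian $H_hv\in\Sigma_h$ of $v\in V_h$ is defined by duality,
$$
(H_hv,\tau)_h=-(\nabla v,\operatorname{div}\tau)\qquad\forall\tau\in\Sigma_h .
$$
After elimination of the moments $\mathbb CH_hu_h$, the Herrmann–Miyoshi method reads
$$
u_h\in V_h:\qquad(\mathbb CH_hu_h,H_hv)_h+\alpha(u_h,v)=(f,v)\qquad\forall v\in V_h. \tag{2}
$$
The free case with $\nu=0$ and lumping is the discretization of [16].

In the clamped case, the choice $\tau=vI$ and Poincaré's inequality give $\|\nabla v\|\lesssim\|H_hv\|_h$. Hence (2) has a unique solution in both cases, and
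$$
\|u_h\|+\|H_hu_h\|_h\lesssim\|f\|. \tag{3}
$$

## 3 Discrete Hessians and jumps

### 3.1 Nodal Hessians and norms

As in [1], we use the matrices
$$
\mu_z(v):=-\operatorname{sym}\int_\Omega\nabla v\otimes\nabla\varphi_z ,
$$
so that $(H_hv,\tau)_h=\sum_{z\in Z_h}\mu_z(v):\tau(z)$. For interior $z$ the integral is already symmetric, and $\mu_z$ vanishes on affine functions. By scaling, $|\mu_z(v)|\lesssim\max_{\omega_z}|v|$ for $v\in S_h$.

Let $y^\perp$ be the rotation of $y$ by $\pi/2$, and $y\times y':=y^\perp\cdot y'$. For $v\in S_h$ and an interior edge $e$, let $|e|w_e(v)$ be the sum of the two normal derivatives of $v$ pointing away from $e$. If $y_e$ denotes the vector along $e$ that starts at the interior vertex $z$, then
$$
\mu_z(v)=\frac12\sum_{e\ni z}w_e(v)\,y_e^\perp\otimes y_e^\perp,\qquad\sum_{e\ni z}w_e(v)\,y_e=0. \tag{4}
$$
The first identity follows by elementwise integration by parts. The second says that the jumps $[\nabla v]_e$ around $z$ add up to zero.

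For quantities $b_z$ attached to vertices and a set $K$, we put
$$
|b|_{h,K}^2:=h^{-2}\sum_{z\in K}|b_z|^2 .
$$
We omit $K$ when the sum runs over $Z_h$. The notation $K\Subset K'$ means that $K$ and $K'$ are compact subsets of $\Omega$ and that $K$ lies in the interior of $K'$.

An element $\tau\in\Sigma_h$ with $(\tau,\varphi_z)_h=b_z$ for $z\in Z_h$ satisfies $\|\tau\|\simeq\|\tau\|_h\simeq|b|_h$. For $\psi\in C^\infty(\overline\Omega;\mathbb S)$ let $J_h\psi:=\sum_{z\in Z_h}\psi(z)\varphi_z$. Then $J_h\psi\to\psi$ in $L_2$ and $(J_h\psi,J_h\psi')_h\to(\psi,\psi')$.

Moreover, $(J_h\psi,\varphi_z)_h=m_z\psi(z)+O(h^3)$, except at $O(h^{-1})$ vertices near the boundary, where the error is $O(h^2)$. Therefore
$$
\|H_hv-J_h\psi\|_h+h^{1/2}\simeq|\mu(v)-m\psi|_h+h^{1/2}. \tag{5}
$$

### 3.2 Local estimates

**Lemma 1.** *For $\eta\in C^2(\overline\Omega)$, $v\in S_h$ and every interior vertex $z$,*
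$$
|\mu_z(I_h(\eta v))-\eta(z)\mu_z(v)|\lesssim h\|v\|_{H^1(\omega_z)} .
$$

*Proof.* The function $I_h(\eta v)-\eta(z)v-v(z)I_h(\eta-\eta(z))$ has the nodal values $(\eta(x)-\eta(z))(v(x)-v(z))$. On $\omega_z$ these are $\lesssim h\|\nabla v\|_{\omega_z}$. Since $\mu_z$ vanishes on affine functions, $|v(z)\mu_z(I_h\eta)|\lesssim h^2|v(z)|\lesssim h\|v\|_{\omega_z}$. ∎

The next lemma is a discrete form of interior $H^2$ regularity. Its proof uses the cut-off technique of [12].

**Lemma 2.** *Let $K\Subset K'$ and $v\in S_h$. Then*
$$
\|\nabla v\|_K+\Big(\sum_{e\cap K\ne\emptyset}|[\nabla v]_e|^2\Big)^{1/2}+|\mu(v)|_{h,K}\lesssim M:=|\operatorname{tr}\mu(v)|_{h,K'}+\|v\|_{K'} .
$$

*Proof.* Choose $K\Subset K_1\Subset K'$ and a smooth function $\eta$, supported in the interior of $K'$, with $\eta=1$ on $K_1$. The function $\varphi:=I_h(\eta^2v)$ satisfies
$$
(\nabla v,\nabla\varphi)=-\sum_z\varphi(z)\operatorname{tr}\mu_z(v)\lesssim M^2,\qquad
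\|\nabla(\eta^2v-\varphi)\|_T\lesssim h(\|v\|_T+\|\eta\nabla v\|_T).
$$
With the inverse estimate $h\|\nabla v\|_T\lesssim\|v\|_T$ we obtain $\|\eta\nabla v\|^2\lesssim M^2+M\|\eta\nabla v\|$. Thus $\|\nabla v\|_{K_1}\lesssim M$.

Now let $\eta_1$ be smooth, supported in the interior of $K_1$, and equal to one near $K$. Put $w:=I_h(\eta_1v)$. Lemma 1 gives $|\operatorname{tr}\mu(w)|_h\lesssim M$. The functions $(4\varphi_z-1)1_{\omega_z}/\int\varphi_z$ are $L_2$-biorthogonal to the hat functions. Their combination $g$ with coefficients $\operatorname{tr}\mu_z(w)$ therefore satisfies
$$
(g,\varphi)=-(\nabla w,\nabla\varphi)\quad\forall\varphi\in S_h,\qquad\|g\|\lesssim M .
$$
Both $w$ and $g$ are supported in $K_1$. We extend them by zero to a disc $B\supset\overline\Omega$ and solve $\Delta W=g$ with $W\in H^2(B)\cap H^1_0(B)$.

The function $\zeta:=w-W-\eta(I_hW-W)\in H^1_0(B)$ coincides on $K_1$ with $w-I_hW\in S_h$. Hence
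$$
(\nabla w,\nabla\zeta)_B=-(g,\zeta)_B=(\nabla W,\nabla\zeta)_B .
$$
This orthogonality yields $\|\nabla(w-W)\|_B\le\|\nabla(\eta(I_hW-W))\|\lesssim hM$. On the union $\omega_e$ of the two triangles at an edge $e$,
$$
h|[\nabla w]_e|\lesssim\inf_{c\in\mathbb R^2}\|\nabla w-c\|_{\omega_e}\lesssim\|\nabla(w-W)\|_{\omega_e}+h\|D^2W\|_{\omega_e}.
$$
Summation bounds the jumps, because $w=v$ near $K$. The bound for $\mu(v)$ then follows from (4). ∎

### 3.3 Limits of discrete solutions

The following two lemmas are of a standard type; compare [5]. Let $\mathcal D:=C_c^\infty(\Omega)$ in the clamped case and $\mathcal D:=C^\infty(\overline\Omega)$ in the free case. This space is dense in $V$.

**Lemma 3.** *Let $v_h\in V_h$ converge weakly to $v$ in $L_2(\Omega)$, with $\|H_hv_h\|_h$ bounded. Then $v\in V$ and*
$$
(H_hv_h,J_h\psi)_h\to(D^2v,\psi)\qquad\forall\psi\in C^\infty(\overline\Omega;\mathbb S).
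$$

*Proof.* In the clamped case $(v_h)$ is bounded in $H^1_0(\Omega)$. In the free case it is bounded in $H^1_{\rm loc}(\Omega)$ by Lemma 2, and we first take $\psi$ with compact support. In both cases
$$
(H_hv_h,J_h\psi)_h=-(\nabla v_h,\operatorname{div}I_h\psi)\to-(\nabla v,\operatorname{div}\psi),
$$
and the limit is $\lesssim\|\psi\|$.

In the clamped case this shows that the zero extension of $v$ belongs to $H^2(\mathbb R^2)$, so that $v\in H^2_0(\Omega)$. In the free case $D^2v\in L_2$, so that $v\in H^2(\Omega)$. The convergence for general $\psi$ follows by approximation in $L_2$. ∎

**Lemma 4.** *(a) If $(f,u_h)\to(f,u)$, then $u_h\to u$ in $L_2(\Omega)$ and*
$$
\limsup_{h\to0}\|H_hu_h-J_h\psi\|_h\lesssim\|D^2u-\psi\|\qquad\forall\psi\in C^\infty(\overline\Omega;\mathbb S).
$$
*In particular, $H_hu_h\to D^2u$ in $L_2$.*

*(b) Suppose that for all $v\in\mathcal D$ and $\varepsilon>0$ there are $v_h\in V_h$ with $v_h\to v$ in $L_2$ and $\limsup\|H_hv_h-J_hD^2v\|_h\le\varepsilon$. Then $(f,u_h)\to(f,u)$ for every $f$.*

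*Proof.* By (3) and Lemma 3, every subsequence has a further subsequence along which $u_h$ converges weakly to some $\tilde u\in V$. Put $\tau_h:=H_hu_h-J_h\psi$. Testing (2) with $u_h$ and using Lemma 3, we find that
$$
(\mathbb C\tau_h,\tau_h)_h+\alpha\|u_h-\tilde u\|^2\to(f,\tilde u)-a(\tilde u,\tilde u)+(\mathbb C(D^2\tilde u-\psi),D^2\tilde u-\psi). \tag{6}
$$
Letting $\psi$ approach $D^2\tilde u$ gives $a(\tilde u,\tilde u)\le(f,\tilde u)$.

In case (a) we have $(f,\tilde u)=(f,u)$, and therefore
$$
a(\tilde u-u,\tilde u-u)\le(f,\tilde u)-2(f,\tilde u)+(f,u)=0 .
$$
Thus $\tilde u=u$, and (6) gives the stated bound. Strong convergence of $u_h$ follows from (6) in the free case and from the bound in $H^1_0(\Omega)$ in the clamped case.

In case (b) we test (2) with $v_h$. By (3) and Lemma 3, $|a(\tilde u,v)-(f,v)|\lesssim\varepsilon\|f\|$ for all $\varepsilon>0$ and $v\in\mathcal D$. Hence $\tilde u=u$. ∎

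## 4 First scheme and its mesh criteria

For $A\in\mathbb S$ let $q_A(x):=\frac12x\cdot Ax$. We define $q_h^A=I_hq_A+\chi_h^A$, with $\chi_h^A\in S_{h,0}$, by
$$
\operatorname{tr}\mu_z(q_h^A)=m_z\operatorname{tr}A\qquad\text{for all interior vertices }z .
$$
This is the linear finite element solution of the Poisson problem with exact solution $q_A$. For $\varphi\in S_{h,0}$,
$$
(\nabla\chi_h^A,\nabla\varphi)=(\nabla(q_A-I_hq_A),\nabla\varphi)+\operatorname{tr}A\,\big((1,\varphi)-(1,\varphi)_h\big).
$$
By linearity, $\chi_h^A=X_h:A$ for a matrix field $X_h\in S_{h,0}\otimes\mathbb S$. The last identity shows that
$$
\|X_h\|_{H^1(\Omega)}\lesssim h. \tag{7}
$$
The residual of the full Hessian at $z$ is the linear map
$$
r_z:A\mapsto\mu_z(q_h^A)-m_zA,\qquad\text{and we set}\qquad\delta_h(K):=|r|_{h,K}.
$$
Note that $\delta_h(K)\lesssim1$ by (7). Three Poisson solves suffice to compute this quantity.

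**Theorem 5.** *For either boundary condition and any of the inner products from §2, the following statements are equivalent.*

*(i) For every $f\in L_2(\Omega)$, the solutions of (2) converge in $L_2(\Omega)$ to the solution of (1).*

*(ii) For every compact $K\subset\Omega$ and every $A\in\mathbb S$ there are $w_h\in S_h$ with*
$$\|w_h-q_A\|_K+|\mu(w_h)-mA|_{h,K}\to0 .$$

*(iii) $\delta_h(K)\to0$ for every compact $K\subset\Omega$.*

*If they hold, then also $H_hu_h\to D^2u$ in $L_2$. If they fail, then $(f,u_h)\not\to(f,u)$ for some $f\in C_c^\infty(\Omega)$.*

In particular, convergence does not depend on the boundary condition, on $\nu$, or on $\alpha$. By (3), the loads with $u_h\to u$ form a closed subspace. So if the criterion fails, the method fails for an open and dense set of loads.

We next bound $\delta_h$ by local geometric quantities. Let $z+y_1,\dots,z+y_k$ be the neighbours of an interior vertex $z$ in counterclockwise order, with indices modulo $k$. We call $k$ the degree of $z$. With the linear forms $\ell_j(\xi):=\xi\cdot y_j$ we define
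$$
R_z:=\sum_{j=1}^k\frac{\ell_j\ell_{j+1}(\ell_j-\ell_{j+1})^2}{y_j\times y_{j+1}},\qquad
\kappa_z^2:=\min_{s\in\mathbb R^k}\Big(\Big|R_z-\sum_js_j\ell_j^4\Big|^2+h^2\Big|\sum_js_j\ell_j^3\Big|^2\Big).
$$
Here $|\cdot|$ is the Euclidean norm of the coefficients of a polynomial in $\xi\in\mathbb R^2$. Clearly $\kappa_z\le|R_z|\lesssim h^2$.

**Theorem 6.** *Let the masses be standard and let $K\Subset K'$. Then*
$$
\delta_h(K)\lesssim|R|_{h,K'}+h\qquad\text{and}\qquad|\kappa|_{h,K}^2\lesssim\delta_h(K')+h .
$$

Thus the method converges if $R$ vanishes asymptotically in the mean square, and it can converge only if $\kappa$ does. The condition $\kappa_z=0$ imposes nine equations on $k$ unknowns, whereas the average degree of a triangulation is at most six.

Both theorems are proved in §6.

## 5 Second scheme and its mesh criterion

We now consider the free case with $\nu=0$. For $v\in S_h$ let $G_hv$ be the $L_2$ projection of $\nabla v$ onto the Crouzeix–Raviart vector fields. At the midpoint $x_e$ of an edge, $G_hv$ is the area-weighted mean of $\nabla v$ over the adjacent triangles. With the piecewise gradient $\nabla_h$, the discretization of [17] on a flat domain is
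$$
u_h\in S_h:\qquad(\nabla_hG_hu_h,\nabla_hG_hv)+\alpha(u_h,v)=(f,v)\qquad\forall v\in S_h. \tag{8}
$$
For an interior edge $e$ with opposite vertices $c$ and $c'$, put $\pi_e:=c+c'-2x_e$. This vector vanishes exactly when the two triangles at $e$ form a parallelogram.

**Theorem 7.** *The solutions of (8) converge in $L_2(\Omega)$ to the solution of (1) for every $f\in L_2(\Omega)$ if and only if*
$$
\sum_{e\ {\rm interior}}|\pi_e|^2\to0 .
$$
*In that case $\nabla_hG_hu_h\to D^2u$ in $L_2$. Otherwise $(f,u_h)\not\to(f,u)$ for some $f\in C_c^\infty(\Omega)$.*

## 6 Proofs of Theorems 5, 6 and 7

### 6.1 Proof of Theorem 5

**(i) implies (ii).** We only use that $(f,u_h)\to(f,u)$ for $f\in C_c^\infty(\Omega)$. Choose $u\in C_c^\infty(\Omega)$ with $u=q_A$ near $K$. For both boundary conditions it solves (1) with $f:=\Delta^2u+\alpha u$. Lemma 4(a) with $\psi=D^2u$, together with (5), shows that $w_h:=u_h$ has the required properties.

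**(ii) implies (iii).** Let $K\Subset K'$, and take $w_h$ from (ii) for the set $K'$. By (7) and the definition of $q_h^A$,
$$
\|w_h-q_h^A\|_{K'}+|\operatorname{tr}\mu(w_h-q_h^A)|_{h,K'}\to0 .
$$
Lemma 2 gives $|\mu(w_h)-\mu(q_h^A)|_{h,K}\to0$. Hence $|r(A)|_{h,K}\to0$ for every $A$.

**(iii) implies (i).** Let $v\in\mathcal D$ and $\varepsilon>0$. Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ at distance at least $\varepsilon$ from $\partial\Omega$. Define
$$
v_h:=I_h\big(v+\eta\,D^2v:X_h\big)\in V_h .
$$
By (7), $v_h\to v$ in $L_2$.

For an interior vertex $z$ put $A_z:=D^2v(z)$. Taylor's formula gives $\mu_z(I_hv)=\mu_z(I_hq_{A_z})+O(h^3)$. We apply Lemma 1 to the components of $X_h$ and use (7). This yields
$$
\mu_z(v_h)=\eta(z)\,\mu_z(q_h^{A_z})+(1-\eta(z))\,\mu_z(I_hq_{A_z})+\varrho_z,\qquad|\varrho|_h\lesssim h. \tag{9}
$$
In the clamped case $v_h$ vanishes near the boundary, so boundary vertices do not contribute. There are $O(\varepsilon h^{-2})$ vertices with $\eta(z)<1$, and $|\mu_z(I_hq_{A_z})|\lesssim h^2$. Therefore
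$$
|\mu(v_h)-mD^2v|_h\lesssim\delta_h(\operatorname{supp}\eta)+\varepsilon^{1/2}+h .
$$
The constant in front of $\varepsilon^{1/2}$ does not depend on $\eta$. Now (5) and Lemma 4 give (i) and the convergence of $H_hu_h$. ∎

### 6.2 Proof of Theorem 6

We write $X:=X_h$ and introduce the piecewise quadratic matrix field
$$
Y:=\frac12\sum_{\text{edges }[a,b]}\varphi_a\varphi_b\,(a-b)\otimes(a-b).
$$
It satisfies $I_hq_A-q_A=Y:A$ and $|Y|+h|\nabla Y|\lesssim h^2$. On an edge with normal $n$ we have $Yn=0$. Consequently,
$$
\int_T\operatorname{div}Y=0\qquad\forall T\in\mathcal T_h. \tag{10}
$$
For standard masses, $\mu_z(q_A)=m_zA$ at interior vertices. Hence
$$
t_z(A):=\mu_z(I_hq_A)-m_zA=\mu_z(Y:A),\qquad r_z(A)=\mu_z((X+Y):A). \tag{11}
$$

**Lemma 8.** *The four-linear form*
$$(a,b,c,d)\mapsto c^\perp\cdot t_z(\operatorname{sym}a\otimes b)\,d^\perp$$
*is totally symmetric, and its value at $a=b=c=d=\xi$ is $-R_z(\xi)/4$. In particular, $|t_z|\simeq|R_z|$.*

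*Proof.* The components of $t_z$ are $t^{ijkl}=-\int\partial_kY_{ij}\,\partial_l\varphi_z$. They are symmetric in $i,j$ and in $k,l$. Because of the rotation, symmetry of the form in $b$ and $c$ is equivalent to $\sum_jt^{ijjl}=0$. This holds by (10), since $\nabla\varphi_z$ is piecewise constant.

For the diagonal value let $q(x):=\frac12(\xi\cdot(x-z))^2$. Its derivative in the direction $\xi^\perp$ vanishes, so the value is $-\int\partial_{\xi^\perp}I_hq\;\partial_{\xi^\perp}\varphi_z$. The triangle spanned by $y_j$ and $y_{j+1}$ has area $d_j/2$, where $d_j:=y_j\times y_{j+1}$. On this triangle,
$$
\partial_{\xi^\perp}I_hq=\frac{\ell_j\ell_{j+1}(\ell_{j+1}-\ell_j)}{2d_j},\qquad
\partial_{\xi^\perp}\varphi_z=\frac{\ell_{j+1}-\ell_j}{d_j}.
$$
Summation over $j$ gives $-R_z/4$. ∎

**Upper bound.** By definition, $\operatorname{tr}\mu_z(\chi_h^A)=-\operatorname{tr}t_z(A)$. Lemmas 2 and 8, together with (7), give
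$$
|\mu(\chi_h^A)|_{h,K}\lesssim|A|\,(|R|_{h,K'}+h).
$$
The first estimate follows since $r_z(A)=t_z(A)+\mu_z(\chi_h^A)$.

**Lower bound.** We abbreviate $\delta:=\delta_h(K')$ and consider the piecewise constant vector field $P:=\operatorname{div}X$. The proof has four steps.

*Step 1: the weak gradient of $P$ is small.* By (11), the components of $r_z$ are $r_z^{ijkl}=-\int\partial_k(X+Y)_{ij}\,\partial_l\varphi_z$. Contracting $j$ with $k$ and using (10), we obtain
$$\sum_jr_z^{ijjl}=-(P_i,\partial_l\varphi_z).$$
Therefore
$$
|(P,\operatorname{div}\Phi)|\lesssim\delta\,\|\Phi\|\qquad\text{for all }\Phi\in S_h\otimes\mathbb S\text{ supported in }K'. \tag{12}
$$

*Step 2: $X$ is of order $h^2$ up to a harmonic field.* Componentwise, $(\nabla(X+Y),\nabla\varphi)=0$ for all $\varphi\in S_{h,0}$. For $\psi\in H^2_0(\Omega)$ this implies
$$
(X,\Delta\psi)=-(\nabla(X+Y),\nabla(\psi-I_h\psi))-(Y,\Delta\psi).
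$$
By (7), the right-hand side is $\lesssim h^2\|D^2\psi\|=h^2\|\Delta\psi\|$ in modulus. The space $\Delta H^2_0(\Omega)$ is closed in $L_2(\Omega)$, and its orthogonal complement consists of the harmonic functions in $L_2(\Omega)$. Hence $X=X_0+\Theta$, where $\Theta$ is harmonic and
$$
\|X_0\|\lesssim h^2,\qquad\|\Theta\|_{C^2(K')}\lesssim\|\Theta\|\le\|X\|\lesssim h .
$$

*Step 3: the jumps of $P$ are small.* Put $Q:=\operatorname{div}X_0=P-\operatorname{div}\Theta$, so that $\|Q\|_{K'}\lesssim h$. Let $\eta$ be smooth, supported in the interior of $K'$, and equal to one near $K$. Set $\Phi:=I_h(\eta^2X_0)$.

On each triangle $D^2X_0=-D^2\Theta$. The piecewise second derivatives of $\eta^2X_0$ therefore have $L_2$ norm $\lesssim h$. The interpolation estimates give
$$
\|\Phi\|\lesssim h^2,\qquad\|\operatorname{div}\Phi-\eta^2Q\|\lesssim h^2 .
$$
By (12),
$$
(Q,\operatorname{div}\Phi)=(P,\operatorname{div}\Phi)+(\nabla\operatorname{div}\Theta,\Phi)\lesssim(\delta+h)h^2 .
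$$
It follows that $\|\eta Q\|^2\lesssim(\delta+h)h^2$. For edges that meet $K$ we have
$$h|[P]_e|\lesssim\inf_{c\in\mathbb R^2}\|P-c\|_{\omega_e}\lesssim\|Q\|_{\omega_e}+h^3 .$$
Thus
$$
\sum_{e\cap K\ne\emptyset}|[P]_e|^2\lesssim\delta+h. \tag{13}
$$

*Step 4: reduction to a vertex star.* Let $z\in K$. We apply $w_e$ to the entries of $X$ and obtain a matrix $w_e(X)\in\mathbb S$. With the unit normal $n_e$ of $e$, it satisfies $|e|\,w_e(X)n_e=\pm[P]_e$. A symmetric matrix that annihilates $n_e$ is a multiple of $y_e\otimes y_e$. So there are numbers $s_e$ with
$$
w_e(X)=s_e\,y_e\otimes y_e+O(h^{-1}|[P]_e|).
$$
We insert $v=X:\xi\otimes\xi$, with $|\xi|=1$, into both identities in (4). Writing $\ell_e:=\xi\cdot y_e$ and using Lemma 8, we find that
$$
\xi^\perp\cdot r_z(\xi\otimes\xi)\,\xi^\perp=-\frac14R_z+\frac12\sum_{e\ni z}s_e\ell_e^4+O\Big(h\sum_{e\ni z}|[P]_e|\Big),
$$
$$
\sum_{e\ni z}s_e\ell_e^3=O\Big(\sum_{e\ni z}|[P]_e|\Big).
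$$
Taking the numbers $2s_e$ in the definition of $\kappa_z$ gives
$$\kappa_z\lesssim|r_z|+h\sum_{e\ni z}|[P]_e| .$$
We sum over $z\in K$ and use (13) and $\delta\lesssim1$. This proves the second estimate. ∎

### 6.3 Proof of Theorem 7

**Limits.** The tangential derivative of $v\in S_h$ is continuous across edges. Hence the tangential component of $G_hv-\nabla v$ vanishes at every edge midpoint. On each triangle this gives $|G_hv-\nabla v|\lesssim h|\nabla_hG_hv|$.

The jumps of $G_hv$ have mean zero on every edge. Elementwise integration by parts therefore shows that
$$
(\nabla_hG_hv,\psi)=(v,\operatorname{div}\operatorname{div}\psi)+O(h\|\nabla_hG_hv\|)\qquad\forall\psi\in C_c^\infty(\Omega;\mathbb R^{2\times2}).
$$
Consequently, Lemma 3 holds with $H_h$, $J_h\psi$ and $(\cdot,\cdot)_h$ replaced by $\nabla_hG_h$, $\psi$ and $(\cdot,\cdot)$. The same is true of (3). Lemma 4 then holds as well, with the same proof.

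**Error for quadratics.** For an interior edge put $d_e(A):=G_hI_hq_A(x_e)-Ax_e$. To compute it we may place the origin at $x_e$. Then $q_A$ has equal values at the two endpoints of $e$, and the areas of the adjacent triangles are proportional to their heights. With a unit normal $n$ of $e$ we obtain
$$
d_e(A)=\frac{q_A(c)-q_A(c')}{n\cdot(c-c')}\,n=\frac{\pi_e\cdot A(c-c')}{2\,n\cdot(c-c')}\,n .
$$
Since $|n\cdot(c-c')|\simeq|c-c'|\simeq h$, the linear map $d_e$ has norm $\simeq|\pi_e|$.

**Sufficiency.** Let $v\in C^\infty(\overline\Omega)$. The difference $G_hI_hv(x_e)-\nabla v(x_e)$ equals $d_e(D^2v(x_e))+O(h^2)$ on interior edges, and it is $O(h)$ on boundary edges. Therefore
$$
\|\nabla_hG_hI_hv-D^2v\|^2\lesssim\sum_e|\pi_e|^2+h ,
$$
and Lemma 4 applies.

**Necessity.** Assume that $(f,u_h)\to(f,u)$ for all $f\in C_c^\infty(\Omega)$. Let $K\Subset K'$, and choose $u\in C_c^\infty(\Omega)$ with $u=q_A$ on $K'$. By Lemma 4(a), the field $b:=G_hu_h-Ax$ satisfies $\|\nabla_hb\|_{K'}\to0$.

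Put $w:=u_h-I_hq_A$. Then $G_hw(x_e)=b(x_e)-d_e(A)$, and $d_e(A)$ is normal to $e$. On a triangle $T\subset K'$, the constant vector $\nabla w|_T$ therefore has the same tangential components as $b$ at the three edge midpoints. Hence $|\nabla w-b|\lesssim h|\nabla_hb|$ on $T$.

Taking the weighted mean over the two triangles at $e$ gives $|d_e(A)|\lesssim\|\nabla_hb\|_{\omega_e}$. It follows that
$$\sum_{e\cap K\neq\emptyset}|\pi_e|^2\to0\qquad\text{for every compact }K\subset\Omega .$$
The edges within distance $\varepsilon$ of the boundary contribute $O(\varepsilon)$ to the sum. This completes the proof. ∎

## 7 Examples

### 7.1 Meshes with convergence

For the clamped plate, the first example is essentially Miyoshi's case [10].

**Corollary 9.** *Let the meshes be obtained from a fixed triangulation by repeated subdivision of all triangles at their edge midpoints. Then scheme (8) converges for all loads, and so does scheme (2) with standard masses.*

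*Proof.* Apart from $O(h^{-1})$ exceptions, all edges satisfy $\pi_e=0$ and all vertex stars have the form
$$(g_1,-g_3,g_2,-g_1,g_3,-g_2),\qquad g_1+g_2+g_3=0 .$$
With $p_i:=\xi\cdot g_i$, such a star has
$$R_z=-\frac{2p_1p_2p_3(p_1+p_2+p_3)}{g_1\times g_2}=0 .$$
Now apply Theorems 5, 6 and 7. ∎

Experiments that subdivide one coarse mesh therefore cannot reveal the failures described in §7.2.

The next example shows that (2) can converge although its discrete Hessian is inexact for interpolants at every vertex. Consider the vertices $h(i,j)$ with $i,j\in\mathbb Z$ such that either $j$ is odd, or $j$ is even and $i\equiv j/2\pmod2$. Join consecutive vertices on each horizontal line. In addition, join each vertex on an even line to the three nearest vertices on each adjacent line. The vertices on even lines have degree eight, and those on odd lines have degree five.

**Proposition 10.** *Suppose that, on every compact subset of $\Omega$, the meshes eventually agree with this pattern. Then scheme (2) with standard masses converges for all loads, although $|R_z|\simeq h^2$ at all vertices of the pattern.*

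*Proof.* Direct evaluation gives $R_z=4h^2\xi_1^4$ on even lines and $R_z=-2h^2\xi_1^4$ on odd lines. By Lemma 8, the corresponding values of $t_z(A)$ are
$$-h^2A_{11}\,e_2\otimes e_2\qquad\text{and}\qquad\tfrac12h^2A_{11}\,e_2\otimes e_2 .$$
Let $\Lambda\in S_h$ have nodal values zero on even lines and one on odd lines. By (4), $\mu_z(\Lambda)$ equals $4e_2\otimes e_2$ and $-2e_2\otimes e_2$, respectively. Hence $w_h:=I_hq_A+\frac14h^2A_{11}\Lambda$ satisfies $\mu_z(w_h)=m_zA$. This is condition (ii) of Theorem 5. ∎

By Theorem 7, scheme (8) does not converge on these meshes.

### 7.2 Meshes without convergence

**Corollary 11.** *If the number of interior vertices of degree at most four is not $o(h^{-2})$, then scheme (2) fails to converge for some smooth load. This holds for every choice of masses.*

*Proof.* At such a vertex, (4) shows that $\mu_z(S_h)$ has dimension at most two. Let $A\in\mathbb S$ be a unit matrix orthogonal to it. Then $r_z(A):A=-m_z$, so that $|r_z|\gtrsim h^2$.

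Only $O(\varepsilon h^{-2})$ vertices lie within distance $\varepsilon$ of the boundary. Hence $\delta_h(K)\not\to0$ for some compact $K$, and Theorem 5 applies. ∎

This covers criss-cross and Union Jack meshes. It also covers uniform newest-vertex bisection of a compatibly labelled mesh, since the interior vertices created in the last sweep have degree four.

Vertices of low degree are not the only cause of failure. The next theorem applies even to perturbations of equilateral meshes.

**Theorem 12.** *Let $(\mathcal T_h)$ be any sequence as in §2. Let $\varepsilon>0$ be so small that moving each interior vertex by at most $\varepsilon h$ preserves the assumptions on the meshes. Move the interior vertices by independent random vectors that are uniformly distributed in the disc of radius $\varepsilon h$. Then, almost surely, scheme (2) with standard masses and scheme (8) each fail to converge for some load in $C_c^\infty(\Omega)$.*

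*Proof.* We can write $\kappa_z=h^2\kappa(y_1/h,\dots,y_k/h)$, where $\kappa$ is a measurable function on the set of $y\in(\mathbb R^2)^k$ with $d_j:=y_j\times y_{j+1}\ne0$ for all $j$. We first show that $\kappa>0$ almost everywhere when $3\le k\le6$.

If $\kappa(y)=0$, then the $k+1$ pairs $(\ell_j^4,\ell_j^3)$ and $(R,0)$ are linearly dependent. This is an algebraic condition on $y$. It therefore suffices to find one configuration for which the pairs are independent.

Choose $g_1+g_2+g_3=0$ with $g_1\times g_2=1$, and put $p_i:=\xi\cdot g_i$. We use the following configurations, in which all $d_j$ are positive. The last column is explained below.

| $k$ | $(y_1,\dots,y_k)$ | $(c_{12},c_{13},c_{23})$ |
|---|---|---|
| 3 | $(2g_1,g_2,g_3)$ | $(2,2,1)$ |
| 4 | $(g_1,g_2,-g_1,-g_2)$ | $(4,0,0)$ |
| 5 | $(g_1,-g_3,g_2,-g_1,g_3)$ | $(1,3,1)$ |
| 6 | $(2g_1,-g_3,g_2,-g_1,g_3,-g_2)$ | $(3,3,2)$ |

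The $k$ pairs $(\ell_j^4,\ell_j^3)$ are independent. Indeed, the $p_i^4$ are independent, so are the $p_i^3$, and two vectors $y_j$ on the same line have opposite directions. The first components of these pairs lie in $L:=\operatorname{span}\{p_1^4,p_2^4,p_3^4\}$. It remains to show that $R\notin L$.

The vector $y_{j+1}/d_j+y_{j-1}/d_{j-1}$ is parallel to $y_j$. Expanding the definition of $R$ therefore gives, modulo $L$,
$$
R\equiv-2\sum_j\frac{\ell_j^2\ell_{j+1}^2}{d_j}=-2\sum_{i<l}c_{il}\,p_i^2p_l^2 ,
$$
with the coefficients listed in the table. The six products $p_i^2p_l^2$, $i\le l$, span the five-dimensional space of quartic forms. Up to a factor, their only linear relation is
$$\sum_ip_i^4=2\sum_{i<l}p_i^2p_l^2 .$$
Hence $R\in L$ if and only if $c_{12}=c_{13}=c_{23}$. This fails in all four cases, which proves the claim.

By Euler's formula, at least one seventh of all vertices have degree at most six. We can therefore select $\gtrsim h^{-2}$ such vertices, all in a fixed compact set $K\subset\Omega$, whose closed stars are disjoint and contain only interior vertices.

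For each selected vertex, the perturbed configuration $(y_j/h)_j$ has a probability density bounded by $(\pi\varepsilon^2)^{-k}$, with support in a fixed bounded set. Since $\kappa>0$ almost everywhere, there is a number $\gamma>0$, independent of $h$ and $z$, such that $\kappa_z\ge\gamma h^2$ with probability at least $1/2$. These events are independent. By Chebyshev's inequality, at least a quarter of them occur with probability $1-O(h^2)$.

We pass to a subsequence with $\sum h^2<\infty$ and apply the Borel–Cantelli lemma. Almost surely, $\limsup|\kappa|_{h,K'}>0$ for $K\Subset K'$. Theorems 5 and 6 give the assertion for (2).

For (8) we select one edge at each selected vertex. The vector $\pi_e/h$ has a bounded probability density, so the same argument gives $\limsup\sum_e|\pi_e|^2>0$ almost surely. Now Theorem 7 applies. ∎

## Appendix A. The limit on criss-cross meshes is a stiffer plate

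Let $\Omega=(0,1)^2$ be divided into squares of side $h$, each cut by both diagonals. The vertices are the centres and the corners of these squares. For $A\in\mathbb S$ we write
$$A^0:=A_{11}+A_{22},\qquad A^1:=A_{11}-A_{22},\qquad A^2:=2A_{12}.$$
Then
$$\mathbb CA:B=\tfrac{1+\nu}2A^0B^0+\tfrac{1-\nu}2(A^1B^1+A^2B^2).$$
We define a second material tensor by
$$
\mathbb C^*A:B:=\tfrac{1+\nu}2A^0B^0+\tfrac{1-\nu}2(c_1A^1B^1+c_2A^2B^2).
$$
Here $(c_1,c_2)=(3,\frac32)$ for the $L_2$ product, and $(c_1,c_2)=(\frac32,\frac98)$ for lumping with $\theta_{T,z}=1/3$.

**Theorem 13.** *For these two inner products, the solutions of (2) converge weakly in $L_2(\Omega)$ to the solution $u^*$ of (1) with $\mathbb C^*$ in place of $\mathbb C$. In the clamped case the convergence is strong, and $u^*\ne u$ for every $f\ne0$.*

*Proof.* For $v=I_hq_A$, the weights $w_e$ are $\frac12(A^0\mp A^2)$ on edges with direction $(1,\pm1)$. They are $-\frac12A^1$ on horizontal edges and $\frac12A^1$ on vertical ones. The sum $\theta_h$ of the hat functions of all centres has $\mu_z(\theta_h)=-2I$ at centres and $\mu_z(\theta_h)=2I$ at interior corners.

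The masses are $h^2/3$ at centres and $2h^2/3$ at interior corners. Using (4), we find that $\chi_h^A=\frac1{24}h^2A^0\theta_h$ and
$$
\mu_z(q_h^A)^i=h^2\,b^i_zA^i\qquad(i=0,1,2).
$$
The values of $b^i$ at (centres, corners) are
$$
b^0=(\tfrac13,\tfrac23),\qquad b^1=(0,1),\qquad b^2=(\tfrac12,\tfrac12).
$$
On such two-valued patterns, the mass matrix divided by $h^2$ acts as $\operatorname{diag}(\frac13,\frac23)$ with lumping and as $\frac16\begin{pmatrix}1&1\\1&3\end{pmatrix}$ without. Applying its inverse to $b^i$ gives patterns $\beta^i$. In both cases $\beta^0=(1,1)$, and
$$
\beta^1=(0,\tfrac32),\quad\beta^2=(\tfrac32,\tfrac34)\quad\text{with lumping},\qquad
\beta^1=(-3,3),\quad\beta^2=(3,0)\quad\text{without}.
$$
Thus $c_1$ is the corner value of $\beta^1$, and $c_2$ is the mean of the two values of $\beta^2$.

Let $v$, $\varepsilon$, $\eta$ and $v_h$ be as in (9), and put $\psi:=\eta D^2v$. Define $\tau_h\in\Sigma_h$ by $\tau_h(z)^i:=\beta^i_z\psi(z)^i$. Then (9) implies
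$$\limsup\|H_hv_h-\tau_h\|_h\lesssim\varepsilon^{1/2}.$$
Let $\tilde u\in V$ be a weak limit of a subsequence of $(u_h)$. We pass to the limit in
$$
(\mathbb CH_hu_h,\tau_h)_h=\sum_z\mathbb C\mu_z(u_h):\tau_h(z),
$$
one component at a time.

By (4), diagonal edges do not contribute to $\mu_z(u_h)^1$. This quantity therefore vanishes at centres, and we may replace $\beta^1_z$ by $c_1$.

Only diagonal edges contribute to $\mu_z(u_h)^2$, and each contributes equally to its centre and its corner. The sums of $\mu_z(u_h)^2\psi(z)^2$ over centres and over corners thus differ by at most a constant times $h^2\sum_e|[\nabla u_h]_e|$, where $e$ runs over the edges near $\operatorname{supp}\eta$. By Lemma 2 and (3), this is $O(h)$. So we may replace $\beta^2_z$ by $c_2$.

Lemma 3 now gives
$$(\mathbb CH_hu_h,\tau_h)_h\to(\mathbb C^*D^2\tilde u,\psi).$$
Testing (2) with $v_h$ and letting first $h\to0$ and then $\varepsilon\to0$, we obtain $\tilde u=u^*$. In the clamped case the convergence is strong because $(u_h)$ is bounded in $H^1_0(\Omega)$.

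Finally, suppose that $u^*=u$. Testing both equations with $u$ and using $c_1,c_2>1$ gives $(D^2u)^1=(D^2u)^2=0$. Then $u$ is a quadratic polynomial. In the clamped case this forces $u=0$ and hence $f=0$. ∎

## References

[1] N. E. Aguilera and P. Morin, *On convex functions and the finite element method*, SIAM J. Numer. Anal., 47 (2009). arXiv:0804.1780.

[2] I. Babuška, J. Osborn, and J. Pitkäranta, *Analysis of mixed methods using mesh dependent norms*, Math. Comp., 35 (1980), pp. 1039–1062.

[3] F. Brezzi and P.-A. Raviart, *Mixed finite element methods for 4th order elliptic equations*, in Topics in Numerical Analysis III, Academic Press, 1977.

[4] P. G. Ciarlet and P.-A. Raviart, *A mixed finite element method for the biharmonic equation*, in Mathematical Aspects of Finite Elements in Partial Differential Equations, Academic Press, 1974.

[5] J. Droniou, B. P. Lamichhane, and D. Shylaja, *The Hessian discretisation method for fourth order linear elliptic equations*, J. Sci. Comput., 78 (2019). arXiv:1803.06985.

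[6] R. S. Falk and J. E. Osborn, *Error estimates for mixed methods*, RAIRO Anal. Numér., 14 (1980), pp. 249–277.

[7] T. Führer, A. Haberl, and N. Heuer, *Trace operators of the bi-Laplacian and applications*, arXiv:1904.07761, 2019.

[8] L. R. Herrmann, *A bending analysis for plates*, in Proc. Conference on Matrix Methods in Structural Mechanics, Wright-Patterson Air Force Base, 1965.

[9] K. Larsson and M. G. Larson, *Continuous piecewise linear finite elements for the Kirchhoff–Love plate equation*, Numer. Math., 121 (2012). arXiv:1503.06282.

[10] T. Miyoshi, *A finite element method for the solutions of fourth order partial differential equations*, Kumamoto J. Sci. (Math.), 9 (1973), pp. 87–116.

[11] F. Murat and L. Tartar, *H-convergence*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.

[12] J. A. Nitsche and A. H. Schatz, *Interior estimates for Ritz–Galerkin methods*, Math. Comp., 28 (1974), pp. 937–958.

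[13] A. Oukit and R. Pierre, *Mixed finite element for the linear plate problem: the Hermann–Miyoshi model revisited*, Numer. Math., 74 (1996).

[14] R. Rannacher, *On nonconforming and mixed finite element methods for plate bending problems. The linear case*, RAIRO Anal. Numér., 13 (1979), pp. 369–387.

[15] R. Scholz, *A mixed method for 4th order problems using linear finite elements*, RAIRO Anal. Numér., 12 (1978), pp. 85–90.

[16] O. Stein, E. Grinspun, M. Wardetzky, and A. Jacobson, *Natural boundary conditions for smoothing in geometry processing*, ACM Trans. Graph., 37 (2018). arXiv:1707.04348.

[17] O. Stein, A. Jacobson, M. Wardetzky, and E. Grinspun, *A smoothness energy without boundary distortion for curved surfaces*, ACM Trans. Graph., 39 (2020). arXiv:1905.09777.

[18] F. Stummel, *The generalized patch test*, SIAM J. Numer. Anal., 16 (1979), pp. 449–471.
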